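\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Transitivity of strong unstable foliations]{On the transitivity of strong unstable foliations with center of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost every strong unstable leaf of a volume-preserving $C^2$ Anosov diffeomorphism with one-dimensional stable bundle is dense. The dimension of the center is arbitrary, and the diffeomorphism is not assumed to be generic, accessible or close to linear. More generally, for $C^2$ Anosov diffeomorphisms of tori with $C^1$ stable holonomies, the conjugacy with the linear part takes the closure of a typical strong unstable leaf to a coset of a subtorus, and accessibility implies ergodicity of the strong unstable foliation. We give applications to perturbations of automorphisms and to the four-dimensional torus.
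\end{abstract}

\maketitle

\section{Introduction}

An Anosov diffeomorphism $f$ of the torus $\T^d$ will be called {\em partially hyperbolic} if its unstable bundle has a dominated splitting into a weak part and a strong part. That is, there is an invariant splitting into nontrivial bundles
$$T\T^d=E^s\oplus E^c\oplus E^u$$
and a Riemannian metric for which, at every point $x$,
\begin{equation}\label{ph}
\|Df|_{E^s_x}\|<1<m(Df|_{E^c_x})\leq \|Df|_{E^c_x}\|<m(Df|_{E^u_x}),
\end{equation}
where $m(B)=\|B^{-1}\|^{-1}$. The bundle $E^u$ is tangent to the {\em strong unstable foliation} $\cW^u$. It subfoliates the unstable foliation $\cW^{cu}$, which is tangent to $E^{cu}=E^c\oplus E^u$.

By the theorem of Franks and Manning \cite{fr,ma}, there is a homeomorphism $h$, homotopic to the identity, such that $h\circ f=A\circ h$, where $A$ is a hyperbolic automorphism. We call $A$ the {\em linear part} of $f$, and we say that it is {\em irreducible} if its characteristic polynomial is irreducible over $\Q$. In that case every nonzero $A$-invariant subspace projects to a dense subset of $\T^d$. In general, however, $h$ does not take $\cW^u$ to a linear foliation, and one is led to the following question.

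\begin{problem}\label{problem}
Let $f$ be a partially hyperbolic Anosov diffeomorphism of $\T^d$ with irreducible linear part. Is $\cW^u$ transitive, that is, does it have a dense leaf?
\end{problem}

Questions of this kind go back to the work of Gogolev on smooth conjugacy on higher dimensional tori \cite{go}. He asked whether the strong unstable foliation remains minimal when an automorphism is perturbed, and he found open sets where it is transitive. For analytic perturbations in $\T^3$, an affirmative answer to Problem \ref{problem} was conjectured by Gogolev, Maimon and Kolmogorov \cite{gmk}.

Much is known when the center has dimension one. The conjecture of \cite{gmk} was proved by J. Rodriguez Hertz and Ures \cite{rhu}. Avila, Crovisier and Wilkinson \cite{acw} later showed that $\cW^u$ is minimal for every $C^{1+\alpha}$ partially hyperbolic Anosov diffeomorphism of $\T^3$, and gave a minimality criterion for one-dimensional center in any dimension. See also Crovisier and Potrie \cite{cp}. These arguments use that a strong unstable disk separates a center-unstable disk, so that two of them can cross in a stable way. This is lost when $\dim E^c\geq 2$. For a center of any dimension there is the measure rigidity theorem of Brown, Eskin, Filip and F. Rodriguez Hertz \cite{befrh}, which assumes a quantitative form of non-integrability.

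Here we solve Problem \ref{problem}, with center of any dimension, for the $C^2$ diffeomorphisms whose stable holonomies are $C^1$. We make no assumption of non-integrability. Throughout the paper $\mu$ is the SRB measure of $f$.

\begin{theorem}\label{main}
Let $f$ be a $C^2$ partially hyperbolic Anosov diffeomorphism of $\T^d$ whose stable holonomies between leaves of $\cW^{cu}$ are $C^1$. Then:
\begin{enumerate}
\item There is an $A$-invariant subtorus $T$ of positive dimension such that
$$\overline{W^u(x)}=h^{-1}(h(x)+T)$$
for every $x$ in a residual set of full $\mu$-measure. In particular, if $A$ is irreducible, the strong unstable leaf of $\mu$-almost every point is dense.
\item If $f$ is accessible, $\cW^u$ is ergodic with respect to $\mu$.
\end{enumerate}
\end{theorem}

The subtorus comes from the accessibility classes, which are described by the next result. Write $\R^d=E^s_A\oplus E^{cu}_A$ for the hyperbolic splitting of $A$.

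\begin{theorem}\label{classes}
Let $f$ be as in Theorem \ref{main}. There is a nonzero $A$-invariant subspace $H\subset E^{cu}_A$ such that $h$ takes the accessibility classes of $f$ to the projections of the cosets of $E^s_A\oplus H$.
\end{theorem}

The subtorus $T$ will be the closure of the projection of $H$.

When $E^s$ is a line bundle the linear part is always irreducible. If moreover $f$ preserves volume, or is close to an automorphism, the hypothesis on the holonomies is automatic. So we get the following answer in codimension one. Its second case is the statement conjectured in \cite{gmk}, now in every dimension.

\begin{theorem}\label{codimone}
Let $f$ be a $C^2$ partially hyperbolic Anosov diffeomorphism of $\T^d$, $d\geq 3$, with $\dim E^s=1$. Assume that either
\begin{enumerate}
\item $f$ preserves a smooth volume, or
\item $f$ is sufficiently $C^1$-close to its linear part.
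\end{enumerate}
Then $\cW^u$ is transitive. In fact, the leaf of $\mu$-almost every point is dense, and $\cW^u$ is ergodic if $f$ is accessible.
\end{theorem}

Together with the known arguments for one-dimensional center, this settles Problem \ref{problem} for volume-preserving $C^2$ diffeomorphisms in dimension four.

\begin{corollary}\label{four}
Let $f$ be a volume-preserving $C^2$ partially hyperbolic Anosov diffeomorphism of $\T^4$ with irreducible linear part. Then $\cW^u$ is transitive.
\end{corollary}

We do not prove that {\em every} leaf is dense. We also leave Problem \ref{problem} open when the center has dimension at least two and the stable holonomies are only H\"older.

The idea of the proof is the following. Let $S$ be a measurable union of strong unstable leaves. The sets $f^{-n}(S)$ are again unions of such leaves, and for large $n$ they are almost saturated by bounded stable disks. Hence they are almost invariant under the maps obtained by following paths with a fixed number of stable and strong unstable legs. The endpoint of such a path depends in a $C^1$ way on the lengths of its unstable legs, and for a good choice of the path it is spread in an absolutely continuous way along the direction of $H$. This forces $S$ to be saturated in that direction, up to measure zero.

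Several ingredients are borrowed. The contraction of the stable legs of an accessibility path is used to get transitivity in \cite{rhu}, for paths with three legs. Our treatment of the sets $f^{-n}(S)$ is a form of the Hopf argument for asymptotically invariant sequences in the sense of Schmidt \cite{sch}. The choice of a map of maximal rank is the device behind the orbit theorem of Sussmann and Stefan \cite{su,st}. The observation that a foliation invariant under a dense group of translations is linear appears in Hammerlindl and Ures \cite{hu}.

Theorems \ref{main} and \ref{classes} are proved in Section \ref{proofs}. Theorem \ref{codimone} is proved in Section \ref{sec.codimone} and Corollary \ref{four} in Section \ref{sec.four}.

\section{Preliminaries}\label{preliminaries}

In this section $f$ is a $C^2$ partially hyperbolic Anosov diffeomorphism of $\T^d$.

\subsection{Invariant foliations}

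For $\sigma=s,u,cu$ we denote by $W^\sigma(x)$ the leaf of $\cW^\sigma$ through $x$. We keep the same notation for the lifts to $\R^d$. A set is {\em $\sigma$-saturated} if it is a union of leaves of $\cW^\sigma$.

\begin{definition}
The {\em accessibility class} of $x$ is the set of endpoints of the paths that start at $x$ and consist of finitely many arcs, each lying in a leaf of $\cW^s$ or of $\cW^u$. The diffeomorphism is {\em accessible} if there is only one class. The foliation $\cW^\sigma$ is {\em ergodic} with respect to $\mu$ if every $\sigma$-saturated Borel set has measure $0$ or $1$.
\end{definition}

We need two standard consequences of the $C^r$ section theorem; see \cite[\S 3]{hps} and \cite{psw}.

\begin{proposition}\label{regularity}
\begin{enumerate}
\item The leaves of $\cW^{cu}$ are $C^2$, and the restriction of $E^u$ to each of them is a $C^1$ bundle.
\item Suppose that for some $n\geq 1$ and every $x$
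\begin{equation}\label{bunching}
\|Df^n|_{E^s_x}\|\,\|Df^n|_{E^{cu}_x}\|<m(Df^n|_{E^{cu}_x}).
\end{equation}
Then $E^s$ is a $C^1$ bundle. In particular, the stable holonomies are $C^1$.
\end{enumerate}
\end{proposition}

The first item needs no bunching, because the graph transform that defines $E^u$ inside $E^{cu}$ is a fiber contraction over a map that expands the leaves of $\cW^{cu}$.

\subsection{Product coordinates}\label{coordinates}

Fix lifts $\tilde f$ and $\tilde h$ with $\tilde h\circ\tilde f=A\circ\tilde h$. We have $\tilde h(x+q)=\tilde h(x)+q$ for $q\in\Z^d$. The homeomorphism $\tilde h$ takes the leaves of $\cW^s$ and $\cW^{cu}$ to the cosets of $E^s_A$ and $E^{cu}_A$ respectively. Put
$$W_y=\tilde h^{-1}(y+E^{cu}_A)\quad (y\in E^s_A),\qquad N=W_0,\qquad \eta=\tilde h|_N.$$
Thus $N$ is a $C^2$ manifold and $\eta:N\to E^{cu}_A$ is a homeomorphism.

Every stable leaf in $\R^d$ meets every $W_y$ exactly once. Let $\pi:\R^d\to N$ be the projection along stable leaves. We identify $\R^d$ with $E^s_A\times N$ by giving to a point $x\in W_y$ the coordinates $(y,\pi(x))$. In these coordinates
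$$\tilde h(y,z)=y+\eta(z).$$
To say that the stable holonomies are $C^1$ is to say that each restriction $\pi:W_y\to N$ is a $C^1$ diffeomorphism.

Write $q=q^s+q^{cu}$ according to the splitting of $A$. The translation by $q\in\Z^d$ reads
\begin{equation}\label{deck}
(y,z)\mapsto (y+q^s,\tau_q z),\qquad\text{where}\quad \eta(\tau_qz)=\eta(z)+q^{cu}.
\end{equation}
Since $\tau_q z=\pi(z+q)$, the maps $\tau_q$ are $C^1$ diffeomorphisms of $N$ when the stable holonomies are $C^1$. The stable foliation of a hyperbolic automorphism is minimal, so $\{q^{cu}:q\in\Z^d\}$ is dense in $E^{cu}_A$. Therefore every orbit of the group $\{\tau_q\}$ is dense in $N$.

We call $\cF_y$ the foliation of $N$ obtained by projecting the strong unstable foliation of $W_y$. Finally, we define
\begin{equation}\label{defH}
H=\operatorname{span}\{\tilde h(x')-\tilde h(x):\ x\in\R^d,\ x'\in W^u(x)\}.
\end{equation}
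This is a nonzero subspace of $E^{cu}_A$. It is $A$-invariant because $\cW^u$ is $f$-invariant.

\subsection{The SRB measure}\label{srb}

Being conjugate to $A$, the diffeomorphism $f$ is topologically mixing. It has a unique SRB measure $\mu$, which is the normalized invariant volume when $f$ is volume preserving. We will use three classical properties.

\begin{itemize}
\item The measure $\mu$ has full support and is Bernoulli \cite{bo}.
\item In any foliation box of $\cW^{cu}$, the conditional measures of $\mu$ on the plaques have positive densities with respect to the Riemannian volume of the plaques \cite{ps}, \cite[Chapter 11]{bdv}.
\item The foliation $\cW^{cu}$ is ergodic. Indeed, the $\sigma$-algebra of $cu$-saturated sets agrees modulo null sets with the Pinsker $\sigma$-algebra \cite[Theorem B]{ly}, which is trivial.
\end{itemize}

Assume that the stable holonomies are $C^1$, and fix a probability measure $\lambda$ on $N$ equivalent to the Riemannian volume. Apply the second property to the boxes $D^s\times B$, where $D^s$ is a ball in $E^s_A$ and $B$ runs over an exhaustion of $N$ by disks. We obtain a probability measure $\nu$ on $E^s_A$ such that the lift $\tilde\mu$ of $\mu$ to $\R^d$ satisfies
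\begin{equation}\label{product}
\tilde\mu\ \text{ is equivalent to }\ \nu\times\lambda.
\end{equation}
The measure $\nu$ has full support. Since $\tilde\mu$ is $\Z^d$-invariant, \eqref{deck} shows that the translations by $q^s$, $q\in\Z^d$, preserve the null sets of $\nu$.

\section{Proofs of the main results}\label{proofs}

Throughout this section $f$ satisfies the hypotheses of Theorem \ref{main}.

\subsection{Proof of Theorem \ref{classes}}

We start with the observation on invariant foliations mentioned in the introduction (compare the proof of Theorem 6.1 in \cite{hu}).

\begin{lemma}\label{linear}
Let $\cO$ be a topological foliation of a finite dimensional real vector space $V$. If $\cO$ is invariant under a dense group of translations, then its leaves are the cosets of a linear subspace.
\end{lemma}

\begin{proof}
Let $\gamma$ be a path in a leaf and let $v\in V$. Take $v_i\to v$ in the dense group. Consider a compact interval $J$ such that $\gamma(J)+v$ lies in a foliation chart. For large $i$ the set $\gamma(J)+v_i$ lies in a single plaque of this chart, and so does its limit $\gamma(J)+v$. Hence $\gamma+v$ is a path in a leaf, and $\cO$ is invariant under all translations.

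It follows that the leaf through $0$ is a subgroup of $V$ and that the other leaves are its cosets. By Yamabe's theorem \cite{ya} a path connected subgroup of a Lie group is a connected Lie subgroup. In $V$ this means a linear subspace.
\end{proof}

In the proof of Theorem \ref{main} we will only be allowed to use the foliations $\cF_y$ for typical $y$. For this reason we prove a statement more precise than Theorem \ref{classes}.

\begin{definition}
A set $Y\subset E^s_A$ is {\em admissible} if it is dense and $Y+q^s=Y$ for all $q\in\Z^d$. Given such a set, we use the following terms.
\begin{enumerate}
\item A {\em $Y$-flow} is a flow on $N$ obtained by conjugating by $\pi$ the flow of a compactly supported $C^1$ vector field on $W_y$ tangent to $E^u$, for some $y\in Y$. We call $G_Y$ the group generated by the time-$t$ maps of the $Y$-flows.
\item A {\em word} is a family of maps
$$g_t=X_\ell^{t_\ell}\circ\dots\circ X_1^{t_1},\qquad t\in\R^\ell,$$
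where $X_1,\dots,X_\ell$ are $Y$-flows.
\item An {\em $r$-family} is a family of maps
$$\theta_a=g_{t_0+La}\circ g_{t_0}^{-1},\qquad a\in\R^r,$$
where $g$ is a word, $t_0\in\R^\ell$ and $L:\R^r\to\R^\ell$ is linear.
\end{enumerate}
\end{definition}

Words and $r$-families are $C^1$ jointly in the parameter and the point. Notice also that $\theta_0$ is the identity and that $\theta_a\in G_Y$ for all $a$.

\begin{proposition}\label{orbits}
Let $Y$ be admissible. There is a $C^1$ foliation $\cO$ of $N$, of some dimension $r\geq1$, such that:
\begin{enumerate}
\item The leaves of $\cO$ are the sets $\eta^{-1}(v+H)$, $v\in E^{cu}_A$. They are also the orbits of $G_Y$.
\item For every $z\in N$ there is an $r$-family $\theta$ such that the derivative at $a=0$ of $a\mapsto\theta_a(z)$ is an isomorphism onto $T_z\cO$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r$ be the maximum of the rank of $\partial_tg_t(z)$ over all words $g$, parameters $t$ and points $z$. By Proposition \ref{regularity} we have $r\geq 1$.

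Let $\Omega$ be the set of $z\in N$ for which $\partial_a\theta_a(z)|_{a=0}$ is injective for some $r$-family $\theta$. This set is open. It is not empty: if $\partial_tg_t(z')$ has rank $r$ at $t_0$, then $g_{t_0}(z')\in\Omega$. The translation by $q\in\Z^d$ takes $W_y$ to $W_{y+q^s}$ and preserves $E^u$. Since $Y$ is admissible, $\tau_q$ conjugates $Y$-flows to $Y$-flows, and so $\Omega$ is invariant under every $\tau_q$. All the orbits of $\{\tau_q\}$ are dense, hence $\Omega=N$.

For $z\in N$, let $E(z)\subset T_zN$ be the span of the images of all the derivatives $\partial_tg_t(z')$ with $g_t(z')=z$. We claim that $\dim E(z)=r$. Take an $r$-family $\theta$ whose derivative at $(0,z)$ is injective, and call $P\subset E(z)$ its image. Let $g$ be any word with $g_{t_1}(z')=z$. The map
$$(a,t)\mapsto\theta_a(g_t(z'))$$
is obtained from a word, evaluated at $z'$, by an affine substitution of the parameters. So its rank is at most $r$. The image of its derivative at $(0,t_1)$ is the sum of $P$ and the image of $\partial_tg_t(z')|_{t=t_1}$. The latter image is therefore contained in $P$. This shows that $E(z)=P$ and proves the claim.

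Now choose a small $C^1$ disk $D$ through $z$ with $T_zD\oplus E(z)=T_zN$; it is a point if $r=\dim N$. The map
\begin{equation}\label{chart}
\Phi(a,w)=\theta_a(w),\qquad a\in\R^r,\ w\in D,
\end{equation}
is a $C^1$ diffeomorphism from a product neighborhood of $(0,z)$ onto a neighborhood of $z$. The image of $\partial_a\Phi(a,w)$ has dimension $r$ and lies in $E(\Phi(a,w))$, so it is equal to it. Thus the coordinate $w$ of $\Phi^{-1}$ is a $C^1$ submersion whose derivative has kernel $E$. In particular, it is constant along any $C^1$ curve in the chart that is tangent to $E$. It follows that the charts \eqref{chart} define a $C^1$ foliation $\cO$ tangent to $E$, and item (2) holds.

The orbits of the $Y$-flows are tangent to $E$, and each plaque of \eqref{chart} is contained in an orbit of $G_Y$. Hence the leaves of $\cO$ are the orbits of $G_Y$.

The distribution $E$, and with it the foliation $\cO$, is invariant under every $\tau_q$. By \eqref{deck} and Lemma \ref{linear}, $\eta$ takes the leaves of $\cO$ to the cosets of a subspace $H'$. It remains to see that $H'=H$. A $Y$-flow changes $\eta(z)$ by an element of $H$, so $H'\subset H$. Conversely, if $y\in Y$, the leaves of $\cF_y$ are tangent to $E$. Therefore
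$$\tilde h(x')-\tilde h(x)\in H'\qquad\text{whenever } x\in W_y,\ y\in Y,\ x'\in W^u(x).$$
Since $Y$ is dense and $\cW^u$ is a continuous foliation, the same holds for all $x\in\R^d$. By \eqref{defH}, $H\subset H'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
We work in $\R^d$. Along a stable arc $\tilde h$ changes by an element of $E^s_A$, and along a strong unstable arc it changes by an element of $H$. So the image of each class is contained in a coset of $E^s_A\oplus H$.

For the converse, apply Proposition \ref{orbits} with $Y=E^s_A$. If $\eta(z')-\eta(z)\in H$, then $z'$ is obtained from $z$ by finitely many moves along leaves of foliations $\cF_{y_i}$. Each of them is realized by a stable arc that reaches $W_{y_i}$, followed by a strong unstable arc. One last stable arc gives a path from $(y,z)$ to $(y',z')$, for any $y$ and $y'$.
\end{proof}

\begin{remark}\label{acc}
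The projection of a proper affine subspace has zero volume in $\T^d$. Hence $f$ is accessible if and only if $H=E^{cu}_A$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

Let $S\subset\T^d$ be a $u$-saturated Borel set and let $\varphi$ be its characteristic function. For $n\geq0$ and $y\in E^s_A$ define a function on $N$ by
$$\psi^y_n(z)=\varphi(f^n(y,z)),$$
where $(y,z)$ also denotes the projection of this point to $\T^d$. It is constant on the leaves of $\cF_y$.

For measurable functions $u_j$ on $N$, the notation $u_j\to0$ will mean convergence in $\lambda$-measure. If $g$ is a $C^1$ diffeomorphism of $N$, then $g_*\lambda\ll\lambda$, and so $u_j\to0$ implies $u_j\circ g\to0$.

The first step says that, in the limit, $\psi^y_n$ does not depend on $y$.

\begin{lemma}\label{hopf}
There are a sequence $n_j\to\infty$ and an admissible set $Y$ with $\nu(Y)=1$ such that $\psi^y_{n_j}-\psi^{y'}_{n_j}\to0$ for all $y,y'\in Y$.
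\end{lemma}

\begin{proof}
For a Borel function $\chi:\T^d\to[0,1]$ put
$$I_n(\chi)=\iiint|\chi(f^n(y,z))-\chi(f^n(y',z))|\,d\lambda(z)\,d\nu(y)\,d\nu(y').$$
The points $(y,z)$ and $(y',z)$ are in the same stable leaf. So, if $\chi$ is continuous, $I_n(\chi)\to0$ by dominated convergence.

By \eqref{product}, the projection of $\nu\times\lambda$ to $\T^d$ is of the form $\rho\,\mu$ with $\rho\in L^1(\mu)$. Using the invariance of $\mu$ we get, for every $R>0$,
$$I_n(\varphi)\leq I_n(\chi)+2R\,\|\varphi-\chi\|_{L^1(\mu)}+2\int_{\{\rho>R\}}\rho\,d\mu.$$
Choosing first $R$ and then a continuous $\chi$, we see that $I_n(\varphi)\to0$. Hence there is a sequence $n_j\to\infty$ such that $\psi^y_{n_j}-\psi^{y'}_{n_j}\to0$ for $\nu\times\nu$-almost every $(y,y')$.

Write $y\sim y'$ when this convergence holds. This is an equivalence relation, and by Fubini's theorem it has a class $Y$ of full measure. The set $Y$ is dense because $\nu$ has full support. By \eqref{deck} we have $\psi_n^{y+q^s}\circ\tau_q=\psi_n^y$, so the translation by $q^s$ permutes the classes. It also preserves the null sets of $\nu$. Thus $Y+q^s$ is a class of full measure, and it must be $Y$.
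\end{proof}

Fix $Y$ and $(n_j)$ as in the lemma. Choose $y_0\in Y$ and put $\psi_j=\psi^{y_0}_{n_j}$. If $X$ is a $Y$-flow coming from the leaf $W_y$, then $\psi^y_{n_j}\circ X^t=\psi^y_{n_j}$. Therefore
$$\psi_j\circ X^t-\psi_j=(\psi_j-\psi^y_{n_j})\circ X^t+(\psi^y_{n_j}-\psi_j)\to0.$$
This property passes to compositions, so that
\begin{equation}\label{asymptotic}
\psi_j\circ g-\psi_j\to0\qquad\text{for every } g\in G_Y.
\end{equation}

Let $\cO$ be the foliation given by Proposition \ref{orbits} for this set $Y$.

\begin{definition}
A {\em box} is a compact set $Q=D^s\times I\times D\subset E^s_A\times N$ that projects injectively to $\T^d$, where $D^s$ is a closed ball and $I\times D$ is a product set in a $C^1$ foliation chart of $\cO$. Here $I\subset\R^r$ is a closed cube along the leaves and $D$ is a closed transverse disk. We identify $Q$ with its projection. Its {\em plaques} are the sets $\{y\}\times I\times\{w\}$.
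\end{definition}

By \eqref{product}, the restriction of $\mu$ to a box is equivalent to the product of $\nu$ with the Lebesgue measures of $I$ and $D$. By Proposition \ref{orbits}, $\tilde h$ takes each plaque into a coset of $H$. Conversely, a path in a box whose image under $\tilde h$ lies in a coset of $H$ is contained in one plaque, because a leaf of $\cO$ meets a chart in countably many plaques.

The second step is the one that uses the differentiability of the words with respect to their parameters.

\begin{lemma}\label{plaques}
Every point of $\T^d$ is in the interior of a box $Q$ with the following property. There are Borel functions $c_j$ on $Q$, constant on plaques, such that $\varphi\circ f^{n_j}-c_j$ tends to zero in $\mu$-measure on $Q$.
\end{lemma}

\begin{proof}
Let $(y_1,z_1)$ be a lift of the point. Take an $r$-family $\theta$ for $z_1$ as in item (2) of Proposition \ref{orbits}, and a foliation chart $(b,w)$ of $\cO$ centered at $z_1$. For $(a,b,w)$ near the origin we can write
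$$\theta_a(b,w)=(\Theta(a,b,w),w),$$
where $\Theta$ is $C^1$, $\Theta(0,b,w)=b$, and $\partial_a\Theta$ is invertible at the origin.

By \eqref{asymptotic}, $\psi_j\circ\theta_a-\psi_j\to0$ for each $a$. These functions are bounded by $1$. Integrating with respect to $a$, we find that
$$\psi_j(\Theta(a,b,w),w)-\psi_j(b,w)$$
tends to zero in $L^1(da\,db\,dw)$ on a neighborhood of the origin. The map
$$(a,b,w)\mapsto(\Theta(a,b,w),b,w)$$
is a $C^1$ local diffeomorphism at the origin. Changing variables, we get a small cube $I$ and a small disk $D$ around the origin such that
$$\int_D\int_I\int_I|\psi_j(b',w)-\psi_j(b,w)|\,db'\,db\,dw\to0.$$
Let $c_j(w)$ be the mean value of $\psi_j(\cdot,w)$ over $I$. Then $\psi_j-c_j$ tends to zero in $L^1(I\times D)$.

By Lemma \ref{hopf}, the same is true of $\psi^y_{n_j}-c_j$ for $\nu$-almost every $y$. Take a small ball $D^s$ around $y_1$ and integrate with respect to $\nu$. We obtain convergence in measure on $Q=D^s\times I\times D$ for the product measure, and hence for $\mu$.
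\end{proof}

In the third step we go back from the sets $f^{-n_j}(S)$ to $S$.

\begin{proposition}\label{saturated}
In every box, $S$ coincides modulo a $\mu$-null set with a union of plaques.
\end{proposition}

\begin{proof}
Let $Q_0=D^s\times I\times D$ be a box. After an affine change of coordinates we may assume that $I=[0,1]^r$. Fix $v\in\R^r$ and define a Borel bijection $k$ of $\T^d$ by
$$k(y,b,w)=(y,\ b+v\bmod\Z^r,\ w)\qquad\text{on } D^s\times[0,1)^r\times D,$$
and by the identity elsewhere. The product structure of $\mu$ in $Q_0$ gives $k_*\mu\ll\mu$. We will prove that $\varphi\circ k=\varphi$ almost everywhere. Since $v$ is arbitrary, the proposition then follows from Fubini's theorem.

Put
$$\varphi_j=\varphi\circ f^{n_j},\qquad k_j=f^{-n_j}\circ k\circ f^{n_j}.$$
Each point moved by $k$ is joined to its image by a path in a plaque of $Q_0$. The subspace $H$ is invariant under $A^{-1}$ and is contracted by its iterates. Consequently every $x$ is joined to $k_j(x)$ by a path whose lift is taken by $\tilde h$ into a coset of $H$, and the diameter of this path tends to zero uniformly in $x$.

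Take a box $Q$ and functions $c_j$ as in Lemma \ref{plaques}, and a compact set $K$ in the interior of $Q$. For $j$ large and all $x\in K$, the points $x$ and $k_j(x)$ are in the same plaque of $Q$. Thus $c_j(x)=c_j(k_j(x))$. Consider the sets
$$B_j=\{x\in Q:\ |\varphi_j(x)-c_j(x)|\geq1/2\}.$$
We know that $\mu(B_j)\to0$. As $\varphi_j$ takes only the values $0$ and $1$, we have, for large $j$,
$$\varphi_j(k_j(x))=\varphi_j(x)\qquad\text{for all } x\in K\setminus(B_j\cup k_j^{-1}(B_j)).$$
Moreover, the invariance of $\mu$ gives
$$\mu(k_j^{-1}(B_j))=(k_*\mu)(f^{n_j}(B_j)).$$
This tends to zero, because $\mu(f^{n_j}(B_j))=\mu(B_j)\to0$ and $k_*\mu$ is a fixed finite measure that is absolutely continuous with respect to $\mu$.

Finitely many such sets $K$ cover $\T^d$. Hence the measure of the set $\{\varphi_j\circ k_j\neq\varphi_j\}$ tends to zero. But this set is the preimage under $f^{n_j}$ of $\{\varphi\circ k\neq\varphi\}$, so its measure does not depend on $j$. We conclude that $\varphi\circ k=\varphi$ almost everywhere.
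\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, item (1)]
Let $T$ be the closure of the projection of $H$ to $\T^d$. It is an $A$-invariant subtorus of positive dimension. Put $C(x)=h^{-1}(h(x)+T)$. By \eqref{defH}, $\overline{W^u(x)}\subset C(x)$ for all $x$.

Let $B$ be an open ball, and let $U_B$ be the union of the strong unstable leaves that meet $B$. The set $S=\T^d\setminus U_B$ is closed and $u$-saturated. Let $Z\subset S$ be the support of the restriction of $\mu$ to $S$, which may be empty.

By Proposition \ref{saturated} and the product structure of $\mu$, the intersection of $Z$ with the interior of any box is a union of open plaques. So the lift of $Z$ meets each connected manifold $\{y\}\times\cO(z)$ in an open and closed subset. This means that $h(Z)$ is invariant under the translations by $H$. Being closed, it is invariant under $T$. Thus, for $x\in Z$, the set $C(x)$ is contained in $Z$ and does not meet $B$.

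Since $\mu(S\setminus Z)=0$, the set
$$R_B=U_B\cup\{x:\ C(x)\cap B=\emptyset\}$$
has full measure. It is the union of an open set and a closed set, so it is a $G_\delta$. Let $R$ be the intersection of the sets $R_B$ over a countable basis of balls. Then $R$ is a $G_\delta$ of full measure, and it is dense because $\mu$ has full support. If $x\in R$, the leaf $W^u(x)$ meets every ball of the basis that meets $C(x)$. Hence $\overline{W^u(x)}=C(x)$.

Finally, an irreducible automorphism has no proper invariant subtorus of positive dimension. In that case $T=\T^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, item (2)]
If $f$ is accessible, then $H=E^{cu}_A$ by Remark \ref{acc}, and the only leaf of $\cO$ is $N$. Let $S$ be a $u$-saturated Borel set with characteristic function $\varphi$. Apply Proposition \ref{saturated} to countably many boxes whose interiors cover $\R^d$. Since $N$ is connected, for $\nu$-almost every $y$ the function $\varphi(y,\cdot)$ is $\lambda$-almost everywhere constant.

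Thus $S$ coincides modulo a null set with the union of the leaves of $\cW^{cu}$ in which it has full volume. This is a $cu$-saturated Borel set, and the ergodicity of $\cW^{cu}$ gives $\mu(S)\in\{0,1\}$.
\end{proof}

\begin{remark}
For a reducible linear part the subtorus can be proper. For instance, let $f=A_1\times A_2$ on $\T^2\times\T^2$, where $A_1$ and $A_2$ are hyperbolic automorphisms and $A_1$ expands more than $A_2$. Then $T=\T^2\times\{0\}$.
\end{remark}

\section{Codimension one Anosov diffeomorphisms}\label{sec.codimone}

In this section we check the hypotheses of Theorem \ref{main} when $E^s$ is a line bundle. Both verifications are well known, and we include them for completeness.

\begin{proof}[Proof of Theorem \ref{codimone}]
The automorphism $A$ has exactly one eigenvalue of modulus less than one, counted with multiplicity. A nonconstant monic integer factor of its characteristic polynomial has constant term $\pm1$ and no root on the unit circle. So it has a root of modulus less than one. The polynomial cannot be a product of two such factors, and by Gauss's lemma $A$ is irreducible.

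Suppose that $f$ preserves a smooth volume. The angle between $E^s$ and $E^{cu}$ is bounded away from zero, so there is $C>0$ such that
$$\|Df^n|_{E^s_x}\|\,|\det Df^n|_{E^{cu}_x}|\leq C\qquad\text{for all $x$ and } n\geq1.$$
For large $n$ all the singular values of $Df^n|_{E^{cu}_x}$ are greater than one, and there are at least two of them. Hence
$$|\det Df^n|_{E^{cu}_x}|\geq\|Df^n|_{E^{cu}_x}\|\ m(Df^n|_{E^{cu}_x}).$$
Combining both inequalities,
$$\|Df^n|_{E^s_x}\|\,\|Df^n|_{E^{cu}_x}\|\leq\frac{C}{m(Df^n|_{E^{cu}_x})}.$$
Since $m(Df^n|_{E^{cu}_x})\to\infty$ uniformly, \eqref{bunching} holds for large $n$.

This computation applies in particular to $A$. Condition \eqref{bunching} is $C^1$-open, so it also holds in the second case of the theorem. In both cases the stable holonomies are $C^1$ by Proposition \ref{regularity}, and Theorem \ref{main} gives the conclusion.
\end{proof}

By the same openness, the conclusion of Theorem \ref{codimone} holds for every $C^2$ diffeomorphism, conservative or not, in a $C^1$-neighborhood of any $f$ as in its first case. We also get the following statement, which allows stable bundles of any dimension.

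\begin{corollary}
Let $A$ be an irreducible hyperbolic automorphism whose expanding eigenvalues do not all have the same modulus. Let $\alpha<\beta$ be the smallest and the largest of these moduli, and let $\kappa$ be the largest modulus of a contracting eigenvalue. Suppose that $\kappa\beta<\alpha$. Then every strong unstable foliation of every $C^2$ diffeomorphism that is sufficiently $C^1$-close to $A$ is transitive.
\end{corollary}

\begin{proof}
The inequality gives \eqref{bunching} for $A$, and hence in a $C^1$-neighborhood of $A$. Apply Proposition \ref{regularity} and Theorem \ref{main}.
\end{proof}

\section{The four-dimensional torus}\label{sec.four}

In $\T^4$, either the stable bundle or the center bundle has dimension one. For the second case we use two known results on partially hyperbolic diffeomorphisms with one-dimensional center. The first one is Theorems 1.1 and 1.3 of \cite{rhu}, applied to $f^{-1}$.

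\begin{theorem}[\cite{rhu}]\label{threelegs}
If $\dim E^c=1$, $f$ is accessible and $\cW^s$ is minimal, then $\cW^u$ is transitive.
\end{theorem}

\begin{theorem}[\cite{hhu}]\label{lamination}
Suppose that $\dim E^c=1$, and let $\Gamma(f)$ be the union of the accessibility classes that are not open. Then $\Gamma(f)$ is closed, and the strong foliations are jointly integrable on it. That is, there is $\delta>0$ such that $W^u_{\mathrm{loc}}(x')\cap W^s_{\mathrm{loc}}(x'')\neq\emptyset$ whenever $x\in\Gamma(f)$, $x'\in W^s_\delta(x)$ and $x''\in W^u_\delta(x)$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{four}]
If $\dim E^s=1$ we apply Theorem \ref{codimone}. Otherwise $\dim E^s=2$ and $\dim E^c=\dim E^u=1$. The foliation $\cW^s$ is minimal, since $h$ takes it to the stable foliation of $A$. If $f$ is accessible, the result follows from Theorem \ref{threelegs}.

If $f$ is not accessible, $\Gamma(f)$ is not empty, by the connectedness of $\T^4$. It is closed and $s$-saturated, so it is the whole torus. By Theorem \ref{lamination}, for each $z\in N$ the germ at $z$ of the leaf of $\cF_y$ through $z$ is locally constant in $y$. Therefore $\cF_y$ does not depend on $y$.

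Now $\tau_q$ takes $\cF_y$ to $\cF_{y+q^s}$, so this foliation is invariant under every $\tau_q$. By Lemma \ref{linear}, $h$ takes $\cW^u$ to a linear foliation, which is $A$-invariant. Since $A$ is irreducible, all its leaves are dense. In particular $\cW^u$ is transitive.
\end{proof}

\end{document}
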